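\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[small]{titlesec}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\title{\textsc{A Short Proof That Lettericity Is NP-Complete on Four-Colorable Comparability Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vatter's theorem that the lettericity problem is NP-complete on four-colorable comparability graphs. Replace every vertex of an $n$-vertex bipartite graph $G$ by two adjacent twins. We show that the result has lettericity $n-\mu(G)$, where $\mu(G)$ is the greatest size of a matching of $G$ with no alternating cycle. A direct reduction from the independent set problem completes the proof.
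\end{abstract}

\section{Introduction}
\label{sec:intro}

Petkov\v{s}ek~\cite{petkovsek} defined lettericity in his work on well-quasi-ordered classes of graphs. It measures how large an alphabet is needed to describe a graph by a word, when adjacency may depend only on the letters of two vertices and on which of them comes first.

Our graphs are finite and simple. A \emph{lettering} of a graph lists its vertices in some order $v_1,\dots,v_n$ and supplies a word $w(1)\cdots w(n)$ and a set $D$ of ordered pairs of letters, the \emph{decoder}, such that
\[
	v_iv_j \text{ is an edge} \iff (w(i),w(j))\in D \qquad\text{for all } i<j.
\]
We say that $w(i)$ \emph{encodes} $v_i$, and that $v_j$ is \emph{encoded after} $v_i$ if $i<j$. The \emph{lettericity} $\ell(G)$ is the fewest distinct letters that a lettering of $G$ can use.

Alecu, Kant\'e, Lozin, and Zamaraev~\cite{alecu} gave a fixed-parameter algorithm for testing whether $\ell(G)\le k$, and conjectured NP-completeness when $k$ belongs to the input. Their conjecture has two independent proofs. Fernau, German, Mann, and Morawietz~\cite{fernau} reduce from monotone not-all-equal 3-SAT, by way of a problem in which the letters of the vertices are prescribed. Vatter~\cite{vatter} obtains the following stronger statement, which we reprove.

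\begin{theorem}[Vatter~\cite{vatter}]
\label{thm:main}
The problem of deciding, on input $G$ and $k$, whether $\ell(G)\le k$ is NP-complete, and it remains so when restricted to four-colorable comparability graphs.
\end{theorem}

Vatter replaces the vertices of an incidence graph by cliques and independent sets of size three, and rewrites an arbitrary lettering so that each of these triples uses one letter. By determining which edges can share a letter, he obtains a formula for the lettericity in terms of edge-disjoint four-vertex paths. He then applies a hardness theorem of Teypaz and Rapine~\cite{teypaz} on path decompositions.

We keep his plan of using twins to obtain an exact formula, but apply it to the bipartite graph itself. The main point is that two twins suffice and that no rewriting is needed: if we keep the earlier twin of each pair, then every letter encodes a clique. Incidence graphs and path decompositions do not appear, and the only result we assume is the NP-completeness of the independent set problem.

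Given a matching $M$ of $G$, a cycle of $G$ is \emph{alternating} if its edges lie alternately in and out of $M$. A matching with no alternating cycle is called \emph{uniquely restricted}~\cite{golumbic}, and we write $\mu(G)$ for the greatest size of such a matching. The graph $G[K_2]$ has two adjacent copies of each vertex of $G$, called \emph{twins}, and copies of distinct vertices are adjacent exactly when those vertices are adjacent in $G$.

\begin{theorem}
\label{thm:formula}
If $G$ is a bipartite graph on $n$ vertices, then
\[
	\ell(G[K_2]) = n-\mu(G).
\]
\end{theorem}

We establish this formula in Section~\ref{sec:formula} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:independent}.

\section{An exact formula}
\label{sec:formula}

Throughout this section, $G$ is a graph on $n$ vertices with bipartition $X\cup Y$. We need one standard consequence of the definition of a lettering; see Ferguson and Vatter~\cite[Proposition~2.1]{ferguson}.

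\begin{observation}
\label{obs:after}
If $u$ and $v$ share a letter and $z$ is encoded after both, then $z$ is adjacent to both or to neither.
\end{observation}

The next two propositions are the two inequalities of Theorem~\ref{thm:formula}. The acyclic digraph in the first proof appears in the work of Golumbic, Hirst, and Lewenstein~\cite{golumbic}. Fernau, German, Mann, and Morawietz~\cite[Section~3.2]{fernau} similarly use topological orders to arrange letters that occur twice.

\begin{proposition}
\label{pro:upper}
The graph $G[K_2]$ has a lettering with $n-\mu(G)$ letters.
\end{proposition}

\begin{proof}
Let $x_1y_1,\dots,x_ry_r$ be a uniquely restricted matching with $r=\mu(G)$, where $x_i\in X$ and $y_i\in Y$. For $i\ne j$, draw an arc from $j$ to $i$ if $y_j$ is adjacent to $x_i$. A directed cycle would give an alternating cycle, so we may renumber the edges so that every arc points to a greater index. Then $x_i$ and $y_j$ are nonadjacent whenever $i<j$. Writing $z_1,\dots,z_s$ for the unmatched vertices, we list the vertices of $G$ and assign them letters as follows:
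\[
\begin{array}{ccccccccc}
	x_1&\cdots&x_r& z_1&\cdots&z_s& y_1&\cdots&y_r\\
	a_1&\cdots&a_r& b_1&\cdots&b_s& a_1&\cdots&a_r
\end{array}
\]
This word has $r+s=n-\mu(G)$ distinct letters. Let $D$ consist of the pairs of letters obtained by reading the edges of $G$ from left to right. The only pairs that occur more than once as a subsequence of the word are the pairs $(a_i,a_j)$ with $i<j$. These occur at $x_ix_j$, $x_iy_j$, and $y_iy_j$, none of which is an edge. Hence no nonedge reads the same as an edge, and we have a lettering of $G$.

The decoder contains every $(a_i,a_i)$, and we may add every $(b_j,b_j)$ to it because $b_j$ occurs only once. Writing each entry of the word twice in succession now gives a lettering of $G[K_2]$.
\end{proof}

\begin{proposition}
\label{pro:lower}
Every lettering of $G[K_2]$ uses at least $n-\mu(G)$ letters.
\end{proposition}

\begin{proof}
Given a lettering, identify each vertex $v$ of $G$ with the earlier of its two copies, and call the later copy $v'$. This makes $G$ an induced subgraph of $G[K_2]$.

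Suppose that two vertices $u$ and $v$ of $G$ share a letter, with $v$ encoded after $u$. Then $v'$ is encoded after both and is adjacent to $v$, so by Observation~\ref{obs:after} it is adjacent to $u$. Since $v$ and $v'$ are twins, $uv$ is an edge. As $G$ has no triangle, each letter therefore encodes at most two vertices of $G$, and the pairs that share a letter form a matching $M$. The vertices of $G$ use $n-|M|$ letters, so it suffices to show that $M$ is uniquely restricted.

Suppose that $M$ has an alternating cycle, and let $z$ be the vertex of this cycle that is encoded last. The cycle has consecutive edges $zu\notin M$ and $uv\in M$. The vertices $u$ and $v$ share a letter and $z$ is encoded after both, so by Observation~\ref{obs:after}, $z$ is adjacent to $v$. Then $zuv$ is a triangle in $G$, a contradiction.
\end{proof}

\section{Independent sets}
\label{sec:independent}

Golumbic, Hirst, and Lewenstein~\cite{golumbic} proved that computing $\mu(G)$ is NP-hard for bipartite $G$, so Theorem~\ref{thm:formula} already implies that lettericity is NP-hard. To avoid relying on their theorem, we start instead from the problem of deciding whether a graph has an independent set of a given size~\cite[Problem~GT20]{garey}. The construction is of a kind familiar from the study of induced matchings; compare Chalermsook, Laekhanukit, and Nanongkai~\cite{chalermsook}. Recall that a comparability graph is one whose edges have a transitive orientation.

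\begin{proof}[Proof of Theorem~\ref{thm:main}]
A lettering needs no more letters than there are vertices and can be verified in polynomial time, so the problem is in NP.

Let $H$ be a graph with $m$ edges, let $t$ be a positive integer, and put $N=2m+1$. For each vertex $v$ of $H$, take two new sets $X_v$ and $Y_v$ of $N$ vertices each, and join them by a perfect matching $M_v$. For each edge $uv$ of $H$, add two complete bipartite graphs, one between $X_u$ and $Y_v$ and one between $X_v$ and $Y_u$. The resulting graph $G$ is bipartite, with sides $X=\bigcup X_v$ and $Y=\bigcup Y_v$. We claim that $H$ has an independent set of size $t$ if and only if $\mu(G)\ge Nt$.

If $S$ is an independent set of size $t$, then $\bigcup_{v\in S}M_v$ is a matching of size $Nt$. No other edge of $G$ joins two of its vertices, so it is uniquely restricted. Conversely, let $M$ be a uniquely restricted matching of size at least $Nt$, and let $S=\{v : M\cap M_v\ne\emptyset\}$. No two edges of $M$ lie on a common four-cycle, since that cycle would be alternating. It follows that $M$ has at most one edge in each of the $2m$ complete bipartite graphs. It also follows that $S$ is independent, because if $uv$ is an edge of $H$, then any edge of $M_u$ and any edge of $M_v$ lie on a common four-cycle. Finally,
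\[
	Nt\le |M|\le N|S|+2m<N(|S|+1),
\]
so $|S|\ge t$, proving the claim.

By Theorem~\ref{thm:formula}, $H$ thus has an independent set of size $t$ if and only if $\ell(G[K_2])\le |V(G)|-Nt$. The graph $G[K_2]$ can be built from $H$ in polynomial time, so we need only check that it belongs to the required class.

Color the two copies of each vertex of $X$ with $1$ and $2$, and the two copies of each vertex of $Y$ with $3$ and $4$. This is a proper four-coloring. Orient every edge toward its greater color. In a directed path $p\to q\to r$, at most one edge passes from the colors $\{1,2\}$ to the colors $\{3,4\}$, so $q$ is the twin of $p$ or of $r$. In either case $p$ and $r$ are adjacent, and their colors give $p\to r$. Hence the orientation is transitive.
\end{proof}

\subsection*{Tool use disclosure}

This note was written by Claude, an AI model. Its proofs have not been machine-checked.

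\begin{thebibliography}{9}

\bibitem{alecu}
B.~Alecu, M.~M. Kant\'e, V.~Lozin, and V.~Zamaraev.
Lettericity of graphs: an FPT algorithm and a bound on the size of obstructions.
arXiv:2402.12559.

\bibitem{chalermsook}
P.~Chalermsook, B.~Laekhanukit, and D.~Nanongkai.
Graph products revisited: tight approximation hardness of induced matching, poset dimension and more.
In \emph{Proceedings of the 24th ACM--SIAM Symposium on Discrete Algorithms}, 2013.

\bibitem{ferguson}
R.~Ferguson and V.~Vatter.
Letter graphs and modular decomposition.
arXiv:2104.03055.

\bibitem{fernau}
H.~Fernau, S.~German, K.~Mann, and N.~Morawietz.
Lettericity is NP-complete.
arXiv:2609.28023.

\bibitem{garey}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}.
W.~H. Freeman, 1979.

\bibitem{golumbic}
M.~C. Golumbic, T.~Hirst, and M.~Lewenstein.
Uniquely restricted matchings.
\emph{Algorithmica} 31 (2001), 139--154.

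\bibitem{petkovsek}
M.~Petkov\v{s}ek.
Letter graphs and well-quasi-order by induced subgraphs.
\emph{Discrete Math.} 244 (2002), 375--388.

\bibitem{teypaz}
N.~Teypaz and C.~Rapine.
Graph decomposition into paths under length constraints.
Technical report, 2008.

\bibitem{vatter}
V.~Vatter.
Deciding lettericity is NP-complete, even for four-colorable comparability graphs.
arXiv:2610.06482.

\end{thebibliography}

\end{document}
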